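\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\textup{\textsc{Opt}}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Short Proofs for Optimal Sublinear Mean Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of approximating the mean of a point set in $\R^d$ from uniform samples. Bertolotti, Russo, Schwiegelshohn and Shyam proved that $\Theta(\varepsilon^{-1}\log\delta^{-1})$ samples are needed and suffice for a $(1+\varepsilon)$-approximation with probability $1-\delta$, and that two estimators attain this bound in time $O(d\varepsilon^{-1}\log\delta^{-1})$. We give simpler proofs for both.
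\begin{enumerate}
\item For the coordinate-wise median-of-means, we bound one moment of the error in each coordinate and add the bounds by the triangle inequality. There is no Chernoff bound and no division of the sample means into good and bad ones.
\item For gradient descent on the geometric median objective, one algebraic identity gives a contraction inequality valid at every point. It replaces the trigonometric analysis, and it covers the exact geometric median as a fixed point.
\end{enumerate}
The proofs are self-contained and give smaller constants.
\end{abstract}

\section{Introduction}

The mean $\mu$ of a multiset $A$ of $n$ points in $\R^d$ is the center $c$ that minimizes
\[
\sum_{p\in A}\|p-c\|^2 .
\]
Write $\OPT$ for the minimum, and call $c$ a \emph{$(1+\varepsilon)$-approximate mean} if its cost is at most $(1+\varepsilon)\OPT$. A sublinear algorithm has to find such a point, with probability at least $1-\delta$, after seeing only a few independent uniform samples from $A$.

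For constant $\delta$, the average of $O(\varepsilon^{-1})$ samples will do, as shown by \citet{IKI94}. For small $\delta$, \citet{CSS21} used $\tilde O(\varepsilon^{-5}\log^2\delta^{-1})$ samples, and \citet{WY24} lowered this to $O(\varepsilon^{-1}(\log\varepsilon^{-1}+\log\delta^{-1})\log\delta^{-1})$. \citet{BRSS24} settled the question. Their main result is that the sample complexity is $\Theta(\varepsilon^{-1}\log\delta^{-1})$, and that Algorithm~\ref{alg:mom} achieves it in time linear in the size of the sample. The aggregation step may be either the coordinate-wise median or a gradient descent for the geometric median.

\begin{algorithm}[h]
\caption{Median-of-means with $k$ blocks of size $s$}\label{alg:mom}
\begin{algorithmic}
\For{$i=1,\dots,k$}
  \State Draw $s$ fresh independent samples and let $\hat\mu_i$ be their average
\EndFor
\State \Return an aggregate of $\hat\mu_1,\dots,\hat\mu_k$
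\end{algorithmic}
\end{algorithm}

\subsection{Our Contributions}

We reprove this result for the same algorithms. Theorems~\ref{thm:cwm} and~\ref{thm:dist} below give Theorems~3.1 and~3.2 of \cite{BRSS24}, and Theorem~\ref{thm:gd} gives their Theorem~4.1 and Corollary~4.3. Our hypotheses on $s$ and $k$ admit the values $s=1440\varepsilon^{-1}$ and $k=50\log\delta^{-1}$ used there.

\paragraph{Coordinate-wise median.}
The proof in \cite{BRSS24} fixes a radius and shows, by Markov's inequality and a Chernoff bound, that most sample means lie within that radius of $\mu$. In each coordinate it then counts the good sample means beyond the median, and it concludes by exchanging two sums. We reduce directly to dimension one. A power of the error of a median is at most a sum of products of independent errors, whose expectation can be read off. The triangle inequality in $L^m$ then adds up the coordinates. Nothing has to hold in all coordinates at once, so no factor $\log d$ arises.

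\paragraph{Gradient descent.}
The proof in \cite{BRSS24} has separate lemmas for iterates far from $\mu$ and near $\mu$. The far case rests on estimates for the norms of parts of the gradient, two applications of the law of sines, and two successive projections. We instead write down a point of the search line that is close to $\mu$. This yields a single inequality, Lemma~\ref{lem:step}, which handles far iterates, near iterates and the exact geometric median.

\medskip
The matching lower bound already has a simple proof, which we include in Section~\ref{sec:lb} for completeness. We do not revisit the supplementary results of \cite{BRSS24}, such as the slower aggregation routine \textsc{MinSumSelect}.

\subsection{Related Work}

The deterministic counting step in the analysis of the coordinate-wise median in \cite{BRSS24} appears earlier, for all $\ell_p$ norms, in \citet[Theorem~1]{Nar18}. That step combined with a Chernoff bound is the simplest earlier proof we know, and we use neither ingredient. For the more common analysis by a union bound over coordinates, which loses a factor $\log d$, see the survey \cite{LM19}.

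Our one-dimensional tool, Lemma~\ref{lem:moment}, is known, and we claim no novelty for it or for its two-line proof. See \citet{Pap21} for order statistics and \citet{LPT21} for medians. The work closest to our first proof is that of \citet{ACHLZ26}, who apply the bound of \cite{LPT21} in each coordinate to control the \emph{expected} $\ell_p$ error. There the order of the moment is dictated by the norm, so that the moment splits exactly over the coordinates. We let the order be dictated by $\delta$ and use the triangle inequality, which gives the high-probability Euclidean bound.

The guarantee for the exact geometric median-of-means goes back to \citet{Min15}. The weights in the proof of Lemma~\ref{lem:step} are those of the iteration of \citet{Wei37}, restricted to the points near $\mu$.

\section{Preliminaries}

Logarithms are natural and $\varepsilon,\delta\in(0,1)$. Let $X$ denote one sample, with mean $\mu$ and covariance matrix $\Sigma$, and put $\sigma^2=\Tr\Sigma=\E\|X-\mu\|^2$. When $X$ is uniform on $A$, we have $\sigma^2=\OPT/n$. Throughout the upper bound proofs, \textbf{we place the origin at $\mu$}. Then $\E\|X-c\|^2=\sigma^2+\|c\|^2$, so
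\begin{equation}\label{eq:goal}
c\text{ is a $(1+\varepsilon)$-approximate mean}\iff\|c\|^2\le\varepsilon\sigma^2 .
\end{equation}
Variances of independent variables add, so the $j$th coordinate of $\hat\mu_i$ satisfies $\E\hat\mu_{i,j}^2=\Sigma_{jj}/s$, and $\E\|\hat\mu_i\|^2=\sigma^2/s$.

A \emph{median} of $k$ numbers is a value with at least $k/2$ of them weakly on each side. For even $k$, any fixed rule for choosing it is allowed. A median can be found in time $O(k)$ \cite{BFPRT73}.

For a random variable $Z\ge0$ and an integer $m\ge1$, let $\|Z\|_{L^m}=(\E Z^m)^{1/m}$. This norm satisfies the triangle inequality and is nondecreasing in $m$. Markov's inequality applied to $Z^m$ gives
\begin{equation}\label{eq:markov}
\mathbb{P}\bigl[Z>e\,\|Z\|_{L^m}\bigr]\le e^{-m}.
\end{equation}

\begin{lemma}[cf.\ \cite{Pap21,LPT21}]\label{lem:moment}
Let $Z_1,\dots,Z_k\ge0$ be independent, each with expectation $v$. Let $Z\ge0$ be a random variable such that, in every outcome, $Z\le Z_i$ for at least $m$ indices $i$. Then $\|Z\|_{L^m}\le2^{k/m}v$.
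\end{lemma}

\begin{proof}
We have $Z^m\le\sum_{|I|=m}\prod_{i\in I}Z_i$, because one of the products has all its factors at least $Z$. The sum has at most $2^k$ terms, each of expectation $v^m$.
\end{proof}

\section{The Coordinate-Wise Median-of-Means}

Let $\nu\in\R^d$ be the vector whose $j$th coordinate is the median of $\hat\mu_{1,j},\dots,\hat\mu_{k,j}$.

\subsection{Sampling from a Point Set}

\begin{theorem}\label{thm:cwm}
If $s\ge4e\,\varepsilon^{-1}$ and $k\ge2\log\delta^{-1}$, then $\nu$ is a $(1+\varepsilon)$-approximate mean with probability at least $1-\delta$. It is computed from $ks$ samples in time $O(dks)$. In particular, $O(\varepsilon^{-1}\log\delta^{-1})$ samples and time $O(d\varepsilon^{-1}\log\delta^{-1})$ suffice.
\end{theorem}

\begin{proof}
Let $m=\lceil k/2\rceil$. At least $m$ of the numbers $\hat\mu_{1,j},\dots,\hat\mu_{k,j}$ are at least as far from $0$ as their median $\nu_j$. Lemma~\ref{lem:moment} with $Z=\nu_j^2$ and $Z_i=\hat\mu_{i,j}^2$, together with the triangle inequality, therefore gives
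\begin{equation}\label{eq:main}
\bigl\|\,\|\nu\|^2\bigr\|_{L^m}\le\sum_{j=1}^d\|\nu_j^2\|_{L^m}\le\sum_{j=1}^d\frac{4\Sigma_{jj}}{s}=\frac{4\sigma^2}{s}.
\end{equation}
By \eqref{eq:markov}, we have $\|\nu\|^2\le4e\sigma^2/s\le\varepsilon\sigma^2$ except with probability $e^{-m}\le\delta$, as \eqref{eq:goal} requires. The averages take time $O(dks)$ and the medians take time $O(dk)$.
\end{proof}

\subsection{Sampling from a Distribution}

The same inequality gives the dimension-free rate for general distributions.

\begin{theorem}\label{thm:dist}
Take $N$ independent samples from a distribution on $\R^d$ with mean $\mu$ and covariance matrix $\Sigma$. Form $k$ blocks of size $s=\lfloor N/k\rfloor$, where $2\log\delta^{-1}\le k\le N$. Then, with probability at least $1-\delta$,
\[
\|\nu-\mu\|\le\sqrt{\frac{4e\Tr\Sigma}{\lfloor N/k\rfloor}} .
\]
\end{theorem}

\begin{proof}
The proof of \eqref{eq:main} did not use that $X$ is uniform on a finite set. Apply \eqref{eq:markov}.
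\end{proof}

For $k=8\log\delta^{-1}$ blocks of size $N/k$, as in \cite{BRSS24}, the bound is $C\sqrt{\Tr\Sigma\cdot\log\delta^{-1}/N}$ with $C=\sqrt{32e}<9.4$ in place of $40$. For $2\log\delta^{-1}$ blocks, $C=\sqrt{8e}<4.7$.

\section{The Geometric Median-of-Means and Gradient Descent}

A \emph{geometric median} of the sample means is a minimizer of $f(c)=\sum_{i=1}^k\|c-\hat\mu_i\|$. The subgradients of $f$ at $c$ are exactly the vectors
\[
g=\sum_{i=1}^k u_i,\qquad\text{where } u_i=\frac{c-\hat\mu_i}{\|c-\hat\mu_i\|}\text{ if }\hat\mu_i\ne c,\quad\text{and }\|u_i\|\le1\text{ otherwise}
\]
(the sum rule, \cite[Theorem~23.8]{Roc70}). A \emph{step} from $c$ picks such a $g$, projects $\hat\mu_1,\dots,\hat\mu_k$ orthogonally onto $\ell=\{c-tg:t\in\R\}$, and moves to the median $c^+$ of the projections. If $g=0$, then $\ell=\{c\}$ and $c^+=c$. The algorithm of \cite{BRSS24} repeats this step.

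\begin{algorithm}[h]
\caption{\textsc{FastGD} \cite{BRSS24}}\label{alg:gd}
\begin{algorithmic}
\State $c_0\gets\nu$
\For{$t=1,\dots,T$}
  \State $c_t\gets c_{t-1}^+$, taking $u_i=0$ whenever $\hat\mu_i=c_{t-1}$
\EndFor
\State \Return $c_T$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:gd}
Let $s\ge555\,\varepsilon^{-1}$ and $k\ge3\log\delta^{-1}$. With probability at least $1-\delta$, all iterates $c_0,c_1,c_2,\dots$ of Algorithm~\ref{alg:gd} and all geometric medians of the sample means are $(1+\varepsilon)$-approximate means. Computing $c_T$ takes time $O(dk(s+T))$. For the smallest admissible $s$ and $k$, this is $O(d\varepsilon^{-1}\log\delta^{-1})$ whenever $T=O(\varepsilon^{-1})$.
\end{theorem}

All the geometry is in the following deterministic lemma.

\begin{lemma}\label{lem:step}
Suppose that $G=\{i:\|\hat\mu_i\|\le r\}$ has at least $2k/3$ elements. Then every step, from any $c\in\R^d$, satisfies
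\[
\|c^+\|\le\frac{\|c\|+5r}{2}.
\]
\end{lemma}

\begin{proof}
Let $z$ be the projection of the origin onto $\ell$. Projecting does not increase distances, so more than half of the projected points lie within distance $r$ of $z$, and hence so does their median. Thus $\|c^+\|\le\|z\|+r$. Since $z$ has the least norm on $\ell$, it is enough to find a point of $\ell$ of norm at most $(\|c\|+3r)/2$.

If $\|c\|\le r$, take $c$ itself. Otherwise, put $w_i=1/\|c-\hat\mu_i\|$ for $i\in G$, and $W=\sum_{i\in G}w_i\ge|G|/(\|c\|+r)$. As $u_i=w_i(c-\hat\mu_i)$ for $i\in G$,
\[
c-\frac gW=\frac1W\sum_{i\in G}w_i\hat\mu_i-\frac1W\sum_{i\notin G}u_i .
\]
The left side lies on $\ell$. The first term on the right is a convex combination of points of norm at most $r$. The second has norm at most $\frac{k-|G|}{|G|}(\|c\|+r)\le\frac12(\|c\|+r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gd}]
Let $m=\lceil k/3\rceil$, and let $r$ be the $m$th largest of $\|\hat\mu_1\|,\dots,\|\hat\mu_k\|$. Fewer than $k/3$ of these norms exceed $r$, so Lemma~\ref{lem:step} applies in every outcome. By induction, $\|c_t\|\le\max\{\|\nu\|,5r\}$ for all $t$. At a geometric median $c$ we may pick $g=0$. Then $c^+=c$, and the lemma gives $\|c\|\le5r$. So all the points in question have squared norm at most $Z=\|\nu\|^2+25r^2$.

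Lemma~\ref{lem:moment} with $Z_i=\|\hat\mu_i\|^2$ gives $\|r^2\|_{L^m}\le8\sigma^2/s$. Since $m\le\lceil k/2\rceil$, we can add \eqref{eq:main} to obtain $\|Z\|_{L^m}\le(4+25\cdot8)\sigma^2/s$. By \eqref{eq:markov}, we have $Z\le204e\,\sigma^2/s\le\varepsilon\sigma^2$ except with probability $e^{-m}\le\delta$. Finally, each step takes time $O(dk)$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:step} also gives fast convergence from an arbitrary starting point, namely $\|c_t\|\le5r+2^{-t}\|c_0\|$. Under the hypothesis $|G|\ge\frac7{10}k$ of \cite{BRSS24}, its proof gives $\|c^+\|\le\frac37(\|c\|+r)+2r$. This is at most $\frac7{10}\|c\|$ when $\|c\|\ge10r$, and at most $7r$ otherwise, which recovers their Lemmas~4.2(b) and~4.5.
\end{remark}

\begin{remark}
The proof applies to any distribution with finite covariance. For one supported on the unit ball we have $\sigma^2\le1$, and the excess risk $\E\|X-c\|^2-\sigma^2$ of a center $c$ equals $\|c-\mu\|^2$. So with $N$ samples, both estimators have excess risk $O(\log\delta^{-1}/N)$ with probability at least $1-\delta$. This is the generalization bound of \cite[Corollary~6.1]{BRSS24}.
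\end{remark}

\section{The Lower Bound}\label{sec:lb}

The following argument is that of \cite[Theorem~7.1]{BRSS24}, which builds on an instance from \cite{CSS21}. We only make the constants explicit.

\begin{theorem}\label{thm:lb}
Let $\varepsilon\le1/2$ and $\delta\le1/3$. If an algorithm draws $N$ independent uniform samples and, on every input, returns a $(1+\varepsilon)$-approximate mean with probability at least $1-\delta$, then $N\ge\frac16\varepsilon^{-1}\log\delta^{-1}$.
\end{theorem}

\begin{proof}
Let $q=\lfloor\varepsilon^{-1}\rfloor\ge2$ and let $n$ be any multiple of $q$. If all $n$ points are at $0\in\R$, then $0$ is the only valid answer. So after seeing only zeros, the algorithm returns $0$ with probability at least $1-\delta$.

Now move $n/q$ of the points to $1$. The answer $0$ costs $n/q$, whereas $\OPT=(n/q)(1-1/q)$. The ratio is $1+1/(q-1)>1+\varepsilon$, so $0$ is invalid. All samples are still zero with probability $(1-1/q)^N\ge e^{-N/(q-1)}$. Hence
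\[
\delta\ge(1-\delta)\,e^{-N/(q-1)}\ge\sqrt\delta\,e^{-N/(q-1)},
\]
that is, $N\ge\frac12(q-1)\log\delta^{-1}$. To finish, note that $3(q-1)\ge q+1>\varepsilon^{-1}$.
\end{proof}

\end{document}
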